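\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{q}[theorem]{Question}

\newcommand{\cBun}{\mathsf{c}\mathcal{B}\mathsf{un}}
\newcommand{\Mfd}{\mathsf{c}\mathcal{M}\mathsf{fd}^{\mathsf{vfr}}}
\newcommand{\Exit}{\mathcal{E}\mathsf{xit}}
\newcommand{\exit}{\mathsf{Exit}}
\newcommand{\bun}{\mathsf{bun}}
\newcommand{\Vect}{\mathcal{V}\mathsf{ect}^{\mathsf{inj}}}
\newcommand{\Spaces}{\mathcal{S}\mathsf{paces}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Link}{\mathsf{Link}}
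\newcommand{\Unzip}{\mathsf{Unzip}}
\newcommand{\Cell}{\mathsf{Cell}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bT}{\boldsymbol{\Theta}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\w}{\widetilde}
\newcommand{\real}[1]{\langle #1\rangle}
\DeclareMathOperator*{\colim}{\mathsf{colim}}

\begin{document}

\title{Factorization homology of higher categories: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ayala, Francis and Rozenblyum construct factorization homology of vari-framed stratified $n$-manifolds with coefficients in $(\infty,n)$-categories, and state that it is fully faithful in the coefficients for $n<3$. We give a short proof of their theorem. The framings of all pasting diagrams come at once from an adjunction between ordinary categories. In dimension two, a morphism between pasting diagrams tiles its target. A winding number puts the tiling in standard form, and Smale's theorem shows that the tiling determines the morphism.
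\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper gives a short proof of the main theorem of Ayala, Francis \& Rozenblyum \cite{AFR}: an $(\infty,n)$-category can be integrated over framed $n$-manifolds, and for $n<3$ it can be recovered from its integrals.

\smallskip

The subject goes back to Beilinson \& Drinfeld \cite{BD}, who integrated a chiral algebra over configurations of points in a curve. Its topological form \cite{HA} integrates an $\mathcal E_n$-algebra over configurations of disks. Morrison \& Walker \cite{MW} replaced configurations by cell decompositions, with coefficients in higher categories of a specially designed kind. The construction of \cite{AFR} accepts every $(\infty,n)$-category, with or without adjoints. It takes place in an $\infty$-category $\Mfd_n$ whose objects are compact stratified spaces with compatible framings of their strata, and whose morphisms are degenerations over an interval. An $(\infty,n)$-category is a presheaf on Joyal's category $\bT_n$ of pasting diagrams, so the integral is a pair of Kan extensions once $\bT_n^{\op}$ has been mapped to $\Mfd_n$. The difficulty is therefore the following.

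\begin{q}
How are pasting diagrams coherently realized as vari-framed stratified spaces, and why do they acquire no new morphisms in low dimensions?
\end{q}

We answer in three steps.

\smallskip

{\bf First step}: We ignore framings, and prove that a degeneration of spaces of dimension at most two whose exit paths form a poset is determined by that poset, up to contractible choice. This is Smale's theorem, applied to one face at a time.

\smallskip

{\bf Second step}: We realize $\bT_n^{\op}$ without framings, by iterating bundles of intervals. On the category of cells of pasting diagrams, the dimension function has a left adjoint. This reduces the tangent bundles of all pasting diagrams to one flag of vector spaces, and a basis for that flag frames them all.

\smallskip

{\bf Third step}: A morphism between $2$-dimensional pasting diagrams draws a string diagram on each $2$-cell of its target. The framing makes the strings monotone and forbids closed ones. What is left is a morphism of $\bT_2$.

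\begin{theorem}\label{main}
For each $n\geq 0$ there is a functor $\real{-}\colon \bT_n^{\op}\to\Mfd_n$ that carries each object to its pasting diagram. Let $\mathcal D\subset \Mfd_n$ be any full $\infty$-subcategory containing its image. Right Kan extension to $\mathcal D$, followed by left Kan extension, defines a functor
\[
\int\colon \Cat_{(\infty,n)}\longrightarrow \Fun\bigl(\Mfd_n,\Spaces\bigr)~.
\]
If $n<3$, then both $\real{-}$ and $\int$ are fully faithful.
\end{theorem}

When $\mathcal D$ consists of the disk-stratified objects, this is the functor of \cite{AFR} (Remark~\ref{same}). From that paper we take the definition of $\Mfd_n$, including the tangent functor that enters it. The statement of the theorem presupposes this definition, and we do not reconstruct it. No result of \cite{AFR} on disks, realizations or mapping spaces is used.

\subsection*{Linear overview}
{\bf Section 1} states the definitions, and the general facts on stratified spaces that we quote from \cite{AFT} and \cite{SHH}. {\bf Section 2} is the first step. {\bf Section 3} contains the second and third. {\bf Section 4} deduces the theorem. {\bf Section 5} is an appendix with one formal lemma.

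\subsection*{Comparison with other works}
The two Kan extensions, and the idea of realizing $\bT_n$ by iterated bundles of intervals, are due to \cite{AFR}. There the framings are carried through the iteration, which requires a coherent additivity of tangent bundles and structured versions of the wreath product. Lemma~\ref{adjoint} replaces all of that. Full faithfulness is approached there by a double induction that uses closed covers, a closed--active factorization system, and automorphisms of framed suspensions. We need none of these. We also avoid the reduction of the source to a single cell in \cite[\S3.8]{AFR}, which treats certain squares of degeneracies as pullbacks in $\bT_n$. That step needs repair: $[2]$ has three points, so it is not the pullback of $[1]\to[0]\leftarrow[1]$.

\smallskip

Smale's theorem already appears in the erratum to \cite{AFR}, where it computes automorphisms of disks. For $n=1$, Ayala, Mazel-Gee \& Rozenblyum \cite{AMR} give a full combinatorial description of the $\infty$-category of framed stratified spaces. Our category of cells is a relative of the trusses of Dorn \& Douglas \cite{DD} and Heidemann \cite{He}. Their comparison of trusses with meshes is similar in spirit to Theorem~\ref{ff}, but a mesh comes with its tower of $1$-dimensional bundles, whereas a morphism of $\Mfd_2$ does not. Reading a map to a cell complex as a diagram in its domain is classical transversality \cite{BRS}.

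\section{Recollections of stratified spaces}

Stratified spaces are conically smooth in the sense of \cite{AFT}, and strata are connected. We write $\beta<\alpha$ if the stratum $\beta$ lies in the frontier of $\alpha$, and $\exit(K)$ for the exit-path $\infty$-category of $K$. The simplex $\Delta^k$ has its standard stratification, so $\exit(\Delta^k)\simeq[k]$, while $\Delta^k_e\cong\RR^k$ is unstratified. Strata of dimension $0$ and $1$ are called vertices and edges.

\subsection{Constructible bundles}
Write $\bun(K)$ for the groupoid of proper constructible bundles over $K$.

\begin{theorem}[{\cite[\S6]{SHH}}]\label{classify}
Proper constructible bundles are closed under composition and pullback. There is an $\infty$-category $\cBun$ with equivalences
\[
\Map\bigl(\exit(K),\cBun\bigr)~\simeq~\colim_{[k]\in\bD^{\op}}\bun(K\times\Delta^k_e)~,
\]
natural in $K$. There is a functor $\Exit\to\cBun$ whose pullback along the functor classifying $E\to K$ is naturally $\exit(E)$.
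\end{theorem}

Thus a family of morphisms in $\cBun$, parametrized by a closed manifold $S$, is represented by a proper constructible bundle $E\to\Delta^1\times S$. Concordant bundles give homotopic families. We write $t$ for the coordinate in $\Delta^1=[0,1]$, and $X$ and $Y$ for the loci $t=0$ and $t=1$. Constructibility asks that $E$ be a fiber bundle over each stratum of the base, and imposes a condition on links. Since the link of $0$ in $\Delta^1$ is a point, that condition concerns only $\Link_X(E)\to X$, and not the function $t$.

\subsection{Resolutions}
Unzipping a closed union of strata $X\subset E$ gives a stratified space with corners $\Unzip_X(E)$, in which $X$ is replaced by the boundary $\Link_X(E)$. Unzipping all strata, in order of dimension, gives the following structure. It is the iterated fibration structure of Melrose, as in \cite{ALMP}.

\begin{theorem}[{\cite[\S7.3]{AFT}, \cite[Lemma 3.3.5]{SHH}}]\label{resolve}
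Let $E$ be a compact stratified space.
\begin{enumerate}
\item Each stratum $\alpha$ is the interior of a compact manifold with corners $\w\alpha$, whose boundary is a union of codimension-one faces $H_{\beta\alpha}$ indexed by $\beta<\alpha$. Each $H_{\beta\alpha}$ is a smooth fiber bundle over $\w\beta$. We denote its fiber by $F(\beta,\alpha)$.
\item Two such faces meet only if their indices are comparable. For $\delta<\beta<\alpha$, the intersection $H_{\delta\alpha}\cap H_{\beta\alpha}$ is the preimage of $H_{\delta\beta}\subset\w\beta$, and its projection to $\w\delta$ factors through $H_{\delta\beta}$.
\item The stratified space $E$ is recovered from these data by iterated pushouts. In particular, diffeomorphisms of resolved strata that commute with the projections induce an isomorphism of stratified spaces. This holds also over open subsets, and in fiber bundles over a manifold.
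\item The space of exit paths from a point of $\beta$ into $\alpha$ is equivalent to $F(\beta,\alpha)$.
\end{enumerate}
\end{theorem}

So $\exit(E)$ is a poset exactly when all strata and all $F(\beta,\alpha)$ are contractible. When $E$ lies over $\Delta^1$, we disregard the extra boundary at $t=1$.

\begin{theorem}[{\cite[\S6.2]{SHH}}]\label{collar}
Let $E\to\Delta^1\times S$ be as above, and let $L=\Link_X(E)$. A collaring of $L$ gives a conically smooth surjection $\kappa\colon L\times\Delta^1\to E$ over $\Delta^1\times S$. It is the projection $L\to X$ at $t=0$, and a refinement $\gamma\colon L\to Y$ at $t=1$.
\end{theorem}

\begin{notation}\label{tiles}
Let $E\to\Delta^1$ represent a morphism $X\to Y$. For a stratum $c$ of $Y$, we also write $c$ for the stratum $c\times(0,1]$ of $E$, but $\dim c$ means the dimension in $Y$. Put
\[
\Lambda_c~:=~\bigcup_{\sigma\subset X}H_{\sigma c}~.
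\]
This is a compact topological manifold, and $\gamma$ identifies its interior with $c\subset Y$, smoothly on the interior of each face. Its boundary is the union, over the strata $b<c$ of $Y$, of bundles over $\Lambda_b$ with fiber $F(b,c)$. A \emph{tile over $\sigma$} is a component of $H_{\sigma c}$. Tiles have dimension $\dim c$, so they occur only if $\dim\sigma\leq\dim c$.
\end{notation}

\subsection{Vari-framings}
Let $\Vect$ be the $\infty$-category of finite-dimensional real vector spaces and linear injections. The fiberwise constructible tangent bundle of \cite[\S2.1]{AFR} is a functor $\tau\colon\Exit\to\Vect$. We use it in its dual form, described as follows \cite[\S2.1.4]{AFR}. Its value at a point is the cotangent space of the stratum through that point. For a morphism $X\to Y$, the space of exit paths from $\sigma\subset X$ to $c\subset Y$ is the interior of $H_{\sigma c}$. This is an open subset of $c$ that submerses onto $\sigma$, and $\tau$ pulls covectors back along the submersion.

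Let $\epsilon\colon[n]\to\Vect$ be the standard flag $\RR^0\subset\dots\subset\RR^n$.

\begin{definition}[{\cite[\S2.4]{AFR}}]\label{vfr}
The $\infty$-category $\Mfd_n$ over $\cBun$ is characterized as follows. Lifts to $\Mfd_n$ of a functor $\mathcal J\to\cBun$ are the same as lifts along $\epsilon$ of the restriction of $\tau$ to $\mathcal J\times_{\cBun}\Exit$. In other words, the fibers have dimension at most $n$, and one is given an equivalence $\tau\simeq\epsilon\circ\dim$, called a \emph{vari-framing}.
\end{definition}

\begin{observation}\label{natural}
For a morphism $X\to Y$ in $\Mfd_n$, naturality of the vari-framing has two consequences.
\begin{enumerate}
\item If $\dim\sigma=\dim c$, then $H_{\sigma c}\to\w\sigma$ preserves the orientations given by the framings of $c$ and $\sigma$.
\item Let $\sigma$ be an edge with oriented coordinate $x$. On the interior of $H_{\sigma c}$, the pullback of $dx$ is homotopic, through nowhere vanishing covector fields, to the first covector of the framing of $c$.
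\end{enumerate}
\end{observation}

\subsection{Higher categories}
We use Berger's description \cite{Be} of $\bT_n$. The category $\bT_0$ is terminal. An object of $\bT_n$ is $T=[p](T_1,\dots,T_p)$ with $T_i\in\bT_{n-1}$. A morphism $\theta\colon T'\to T$ consists of a monotone map $f\colon[p']\to[p]$ and a morphism $\theta_i\colon T'_w\to T_i$ whenever $f(w-1)<i\leq f(w)$. The terminal object is denoted $c_0$, and $c_k:=[1](c_{k-1})$. Following Rezk \cite{Re}, $\Cat_{(\infty,n)}$ is a full $\infty$-subcategory of $\Fun(\bT_n^{\op},\Spaces)$.

\section{Regular morphisms}

No framings appear in this section. Its goal is Proposition~\ref{rigid}.

\subsection{Germs}
We first show that a morphism depends only on a neighborhood of its source in its total space. The proof is the usual convexity argument for defining functions.

\begin{lemma}\label{germ}
Let $S$ be a closed manifold, and let $E$ and $E'$ be proper constructible bundles over $\Delta^1\times S$. Let $\varphi$ be an isomorphism over $S$ from a neighborhood of $X\subset E$ to a neighborhood of $X'\subset E'$, carrying $X$ onto $X'$. Then there is a concordance from $E$ to $E'$ that matches their strata as $\varphi$ does.
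\end{lemma}

\begin{proof}
Through $\varphi$, regard the two coordinates $t$ and $t'$ as functions on one neighborhood of $X$. Let $\rho=\prod_j\rho_j$ be the product of defining functions for the faces of $L=\Link_X(E)$ in $\Unzip_X(E)$. Since $t$ vanishes on these faces, $t=u\rho$ for a conically smooth function $u$ on the unzip. The function $\rho$ descends to $E$. With $\kappa$ as in Theorem~\ref{collar}, $\rho\circ\kappa$ is conically smooth on the compact space $L\times\Delta^1$ and vanishes on $L\times\{0\}$. Hence $\rho\leq Ct$ for a constant $C$, and so $u>0$. The same applies to $t'$. For $0\leq s\leq1$, we therefore have
\[
t_s~:=~(1-s)t+st'~=~u_s\rho\qquad\text{with } u_s>0 \text{ near } L~.
\]

Choose a vector field $V$ on the unzip that is parallel to the strata \cite[\S8]{AFT}, vertical over $S$, and inward pointing along every face of $L$. Off $L$,
\[
\frac{Vt_s}{t_s}~=~\frac{Vu_s}{u_s}+\sum_j\frac{V\rho_j}{\rho_j}~.
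\]
The first term is bounded, and the sum tends to $+\infty$ at $L$. So there is $\eta>0$ such that $Vt_s>0$ wherever $0<t_s\leq\eta$. The flow of $V$ then trivializes $t_s$ over $(0,\eta]$, smoothly in $s$. The condition on links does not involve $t_s$. Thus the $t_s$ form a concordance between the restrictions of $E$ and $E'$ to $[0,\eta]$. By rescaling, these restrictions are concordant to $E$ and $E'$.
\end{proof}

\subsection{Rigidity}

\begin{lemma}\label{extend}
Let $P\to B$ and $P'\to B'$ be proper smooth fiber bundles of manifolds with corners, and fix a diffeomorphism $B\cong B'$. Suppose given diffeomorphisms from the faces of $P$ to those of $P'$ that cover it and agree on overlaps.
\begin{enumerate}
\item They extend to a diffeomorphism between neighborhoods of the boundaries, covering $B\cong B'$. The same holds for germs along a closed subset of $\partial P$.
\item If the fibers are contractible and have dimension at most $2$, they extend to a diffeomorphism $P\cong P'$ covering $B\cong B'$.
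\end{enumerate}
\end{lemma}

\begin{proof}
The first statement is the standard extension by collars. In the second, the fibers are points, intervals, or $2$-disks with corners. Their dimensions agree because their boundaries correspond. On a single fiber, the space of extensions of a germ along the boundary is contractible. This follows from convexity in dimension $1$. In dimension $2$, every diffeomorphism of the circle extends over the disk, and the group of diffeomorphisms of the disk that are the identity near the boundary is contractible, by Smale's theorem \cite{Sm}. It remains to extend a section of a fibration with contractible fibers from a neighborhood of $\partial B$ to $B$, which is always possible.
\end{proof}

\begin{definition}
A compact stratified space $X$ is \emph{regular} if $\dim X\leq2$ and $\exit(X)$ is a poset. A morphism $X\to Y$ in $\cBun$ between regular spaces, with total space $E$, is \emph{regular} if $\exit(E)$ is a poset. Its \emph{incidence relation} is the relation $\sigma\leq c$ in this poset, for $\sigma\subset X$ and $c\subset Y$.
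\end{definition}

\begin{prop}\label{rigid}
Let $X$ and $Y$ be regular. The space of regular morphisms $X\to Y$ with a given incidence relation is empty or contractible.
\end{prop}

\begin{proof}
Consider the space of all regular morphisms, with varying source and target. The assignment $E\mapsto\exit(E)$ maps it to the groupoid of finite posets over $[1]$. We claim that this map is an inclusion of components. Applied to identity morphisms, the claim says the same of the map from the space of regular objects to the groupoid of finite posets. Passing to fibers over $(X,Y)$ then gives the proposition.

Let $S$ be a point or a connected sphere. A map from $S$ to the fiber over a poset $Q$ is represented by a bundle $E\to\Delta^1\times S$ with strata labeled by $Q$. It is enough to show that any two such bundles $E$ and $E'$ are concordant, compatibly with the labels. By Lemma~\ref{germ} and Theorem~\ref{resolve}(3), we need diffeomorphisms of their resolved strata that are defined near $t=0$, lie over $S$, and commute with the projections.

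For a chain $a=(\alpha_0<\dots<\alpha_k)$ in $Q$, put
\[
M(a)~:=~\w\alpha_k\cap H_{\alpha_0\alpha_k}\cap\dots\cap H_{\alpha_{k-1}\alpha_k}~.
\]
By Theorem~\ref{resolve}(2), this is a bundle over $M(\alpha_0<\dots<\alpha_{k-1})$ with fiber $F(\alpha_{k-1},\alpha_k)$. For $k=0$ it is a bundle over $S$. Its faces are the $M(b)$, where $b$ arises from $a$ by inserting one element somewhere below $\alpha_k$.

We construct diffeomorphisms $M(a)\to M'(a)$ near $t=0$ that cover those on the bases and extend those on the faces. We proceed in order of increasing $\dim\alpha_k$ and, for fixed $\alpha_k$, in order of decreasing $k$. On reaching $a$, the diffeomorphism has been defined on the base and on all faces. By construction these agree on overlaps and cover the one on the base. There are two cases.
\begin{itemize}
\item Suppose $\alpha_0$ lies over $t=0$. Then so does all of $M(a)$. Its fiber is either some $F(\beta,\alpha)$ or a resolved stratum of a regular space. By regularity it is contractible, and it has dimension at most $2$. Apply Lemma~\ref{extend}(2).
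\item Otherwise, the part of $M(a)$ over $t=0$ is a union of faces. Apply Lemma~\ref{extend}(1) along that part.
\end{itemize}
The chains with one element give the required diffeomorphisms.
\end{proof}

\section{Cellular realization}

\subsection{Intervals}

\begin{lemma}\label{path}
Let $X\to Y$ be a morphism in $\Mfd_n$ between regular spaces.
\begin{enumerate}
\item For each vertex $w$ of $Y$, the space $\Lambda_w$ is a single tile, over a vertex $f(w)$ of $X$.
\item Let $c$ be an edge of $Y$ directed from $w$ to $w'$. The tiles of $\Lambda_c$, read in order, lie alternately over vertices and edges of $X$, and spell out a directed edge path from $f(w)$ to $f(w')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement is immediate from Notation~\ref{tiles}. In the second, $\Lambda_c$ is an interval. Its tiles lie over vertices and edges, and they alternate because adjacent tiles lie over comparable strata. A tile over an edge $e$ is a copy of $\w e$ whose ends lie in tiles over the ends of $e$. It is traversed forwards, by Observation~\ref{natural}(1). The two ends of $\Lambda_c$ project to $\Lambda_w$ and $\Lambda_{w'}$, so the first and last tiles lie over $f(w)$ and $f(w')$.
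\end{proof}

Let $\real p\in\Mfd_1$ be the interval $[0,p]$, with vertices at the integers and edges directed positively. For a monotone map $f\colon[p']\to[p]$ and strata $b\subset\real p$ and $b'\subset\real{p'}$, write $b\leq_f b'$ if $b$ lies in the convex hull of the images under $f$ of the vertices of $\overline{b'}$.

\begin{lemma}\label{delta}
The full $\infty$-subcategory of $\Mfd_1$ on the objects $\real p$ is equivalent to $\bD^{\op}$. The morphism corresponding to $f$ is regular, with incidence relation $\leq_f$.
\end{lemma}

\begin{proof}
Consider a morphism $\real p\to\real{p'}$. By Lemma~\ref{path}, its map $f$ on vertices is monotone. Moreover $H_{bb'}$ is a single point or interval if $b\leq_fb'$, and is empty otherwise. So the morphism is regular, with incidence relation $\leq_f$. The mapping spaces of $\Vect$ in dimensions at most $1$ are discrete, so the space of vari-framings of a morphism extending those of its ends is empty or contractible. By Proposition~\ref{rigid}, the space of morphisms with a given $f$ is empty or contractible.

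It is not empty. Join $(f(w),0)$ to $(w,1)$ by a segment in the plane, for each $w\in[p']$. These segments, the regions between consecutive ones, and $\real p\times\{0\}$ form a bundle over $\Delta^1$, which is framed by the horizontal direction. Finally, the assignment of $f$ respects composition, because exit paths compose and $f(w)$ is the only stratum of the source with an exit path to $w$.
\end{proof}

\subsection{Pasting diagrams}
For $T=[p](T_1,\dots,T_p)$ and a stratum $b$ of $\real p$, put $T_b:=T_i$ if $b$ is the $i$-th edge, and $T_b:=c_0$ if $b$ is a vertex. A morphism $\theta\colon T'\to T$ over $f$ supplies a morphism $\theta_{bb'}\colon T'_{b'}\to T_b$ whenever $b\leq_fb'$. It is $\theta_i$ if $b$ is the $i$-th edge, and the unique morphism to $c_0$ if $b$ is a vertex.

\begin{definition}\label{cells}
The object of $\bT_0$ has one cell, of dimension $0$, which is related to itself. Inductively, a \emph{cell} of $T\in\bT_n$ is a pair $(b,\sigma)$, where $b$ is a stratum of $\real p$ and $\sigma$ is a cell of $T_b$. Its dimension is $\dim b+\dim\sigma$. For $\theta\colon T'\to T$, declare
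\[
(b,\sigma)\leq_\theta(b',\sigma')\qquad\text{if}\qquad b\leq_fb'\ \text{ and }\ \sigma\leq_{\theta_{bb'}}\sigma'~.
\]
The category $\Cell_n$ has as objects the pairs $(T,\sigma)$ with $\sigma$ a cell of $T$. A morphism $(T,\sigma)\to(T',\sigma')$ is a morphism $\theta\colon T'\to T$ with $\sigma\leq_\theta\sigma'$.
\end{definition}

By induction, dimension is a functor $\dim\colon\Cell_n\to[n]$, and $\theta$ is determined by the relation $\leq_\theta$.

\begin{construction}\label{unframed}
We define $\real-\colon\bT_n^{\op}\to\cBun$ by induction on $n$. For $n=0$ its value is a point. For $n>0$, let $F\colon\bT_n^{\op}\to\bD^{\op}\to\cBun$ be given by Lemma~\ref{delta}. By that lemma, $\bT_n^{\op}\times_{\cBun}\Exit$ is the ordinary category of pairs $(T,b)$, in which a morphism to $(T',b')$ is a $\theta$ with $b\leq_fb'$. Consider the functor
\[
G\colon\bT_n^{\op}\times_{\cBun}\Exit\xrightarrow{~(T,b)\mapsto T_b~}\bT_{n-1}^{\op}\xrightarrow{~\real-~}\cBun~.
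\]
Define $\real-$ to be the functor $F\ltimes G$ of Lemma~\ref{compose}, which composes the bundles classified by $F$ and $G$.
\end{construction}

Thus $\real T$ is a constructible bundle over $\real p$, with fiber a point over each vertex and fiber $\real{T_i}$ over the $i$-th edge. This is the pasting diagram of $T$. Each stratum is an iterated bundle of oriented open intervals. We orient it accordingly, with the base direction first.

\begin{lemma}\label{exitcell}
There is an equivalence $\bT_n^{\op}\times_{\cBun}\Exit\simeq\Cell_n$ over $\bT_n^{\op}$, where the pullback is along $\real-$. In particular, for $n\leq2$, each $\real\theta$ is regular with incidence relation $\leq_\theta$.
\end{lemma}

\begin{proof}
The total space of $\real\theta$ is the bundle classified by $G$ over the total space $B$ of $F(\theta)$. By Theorem~\ref{classify} and induction, its exit-path $\infty$-category is $\exit(B)\times_{\bT_{n-1}^{\op}}\Cell_{n-1}$. This is the poset described in Definition~\ref{cells}. So the pullback in the statement is an ordinary category, faithful over $\bT_n^{\op}$, with the objects and morphisms of $\Cell_n$.
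\end{proof}

\subsection{Framings}
The object $c_k$ has a unique $k$-dimensional cell, which we denote $o_k$.

\begin{lemma}\label{adjoint}
The functor $\dim\colon\Cell_n\to[n]$ has a left adjoint $\ell$, given by $\ell(k)=(c_k,o_k)$.
\end{lemma}

\begin{proof}
We must show that there is exactly one $\theta\colon T\to c_k$ with $o_k\leq_\theta(b,\sigma)$ if $k\leq\dim(b,\sigma)$, and none otherwise. For $k=0$, the object $c_0$ is terminal, and by induction on $n$ its cell is related to every cell. For $k>0$, the condition says three things: $b$ is an edge, say the $w$-th; $f(w-1)=0$ and $f(w)=1$; and $o_{k-1}\leq_{\theta_1}\sigma$. The second determines $f$. By induction, there is exactly one $\theta_1\colon T_w\to c_{k-1}$ satisfying the third if $k-1\leq\dim\sigma$, and none otherwise.
\end{proof}

\begin{prop}\label{frame}
The space of lifts of $\real-$ to $\Mfd_n$ is a torsor for $\sO(1)^n$. Exactly one lift induces the chosen orientation on every stratum of every $\real T$.
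\end{prop}

\begin{proof}
By Lemma~\ref{exitcell}, a lift is an equivalence $\tau\simeq\epsilon\circ\dim$ of functors $\Cell_n\to\Vect$. The counit of Lemma~\ref{adjoint} preserves dimension, and an injection between vector spaces of equal dimension is invertible. Hence
\[
\tau~\simeq~\tau\circ \ell\circ\dim~.
\]
Since $\dim\circ\,\ell=\mathsf{id}$, the functor $\dim$ is a localization, so restriction along it is fully faithful. A lift is therefore the same as an equivalence $\tau\circ \ell\simeq\epsilon$. Now $\tau\circ \ell$ is a complete flag $V_0\subset\dots\subset V_n$, and such an equivalence is a basis adapted to it. These bases form a torsor for the group of invertible triangular matrices, which is equivalent to $\sO(1)^n$.

Exactly one component of bases gives the chosen orientations on $o_1,\dots,o_n$. Every other cell receives a counit morphism from some $o_k$. This morphism respects the framings. It also respects the chosen orientations, since it does so at each stage of the iterated bundle of intervals.
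\end{proof}

\begin{definition}
The \emph{cellular realization} $\real-\colon\bT_n^{\op}\to\Mfd_n$ is the lift singled out by Proposition~\ref{frame}.
\end{definition}

\begin{remark}\label{same}
The realization of \cite[\S3.8]{AFR} has the same underlying functor to $\cBun$, since it composes the same bundles. By Proposition~\ref{frame}, it agrees with ours once the disks $\real{c_k}$ are given the same orientations.
\end{remark}

\subsection{Full faithfulness}

\begin{theorem}\label{ff}
For $n<3$, the functor $\real-\colon\bT_n^{\op}\to\Mfd_n$ is fully faithful.
\end{theorem}

For $n\leq1$ this is Lemma~\ref{delta}. For $n=2$, fix
\[
T=[p]([m_1],\dots,[m_p])~,\quad T'=[p']([m'_1],\dots,[m'_{p'}])~,\quad X=\real T~,\quad Y=\real{T'}~.
\]
The \emph{$i$-th column} of $X$ consists of the strata over the $i$-th edge of $\real p$. These are edges $(i,0),\dots,(i,m_i)$, directed from the vertex $i-1$ to the vertex $i$, and one $2$-cell between each consecutive pair. Their resolutions glue to a rectangle $R_i=[0,1]\times[0,m_i]$, with oriented coordinates $(x,y)$, in which the edge $(i,j)$ lies at height $y=j$. The theorem follows from two lemmas.

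\begin{lemma}\label{standard}
Every morphism $X\to Y$ in $\Mfd_2$ is regular, with incidence relation $\leq_\theta$ for some $\theta\colon T'\to T$.
\end{lemma}

\begin{proof}
Lemma~\ref{path} gives a map $f\colon[p']\to[p]$ on vertices. It carries the edge $(w,j)$ of $Y$ to a directed path from $f(w-1)$ to $f(w)$. So $f$ is monotone. The path uses one edge $(i,\theta_i(j))$ from each column with $f(w-1)<i\leq f(w)$, and no other edge. It meets no stratum twice. Thus, when $c$ is a vertex or an edge, each nonempty $F(\sigma,c)$ is a point or an interval.

Now let $c$ be the $2$-cell between the edges $c^-=(w,j-1)$ and $c^+=(w,j)$. Then $\Lambda_c$ is a disk. Its boundary consists of a bottom $\Lambda_{c^-}$, a top $\Lambda_{c^+}$, and two sides, which lie in tiles over the vertices $f(w-1)$ and $f(w)$.

Let $N_i\subset\Lambda_c$ be the union of the tiles over the $i$-th column. The $N_i$ are pairwise disjoint, because strata of different columns are incomparable. The projections of the tiles glue to a map $(x,y)\colon N_i\to R_i$. Lifting $\partial/\partial x$ identifies $N_i$ with $[0,1]\times Z_i$, where $Z_i$ is the locus $x=\frac12$. This $Z_i$ is a compact $1$-manifold. It is glued from the $1$-manifolds $F(e,c)$, for $e$ an edge of the column, and from one vertical segment for each tile over a $2$-cell. Its boundary lies in the bottom and the top. By the first paragraph, it has one endpoint in each if $f(w-1)<i\leq f(w)$, and no endpoints otherwise.

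Orient $Z_i$ so that $[0,1]\times Z_i$ has the orientation of $c$. The height $y$ is constant along each component of $F(e,c)$. It increases along each vertical segment, by Observation~\ref{natural}(1). So \emph{$y$ is nondecreasing along $Z_i$}.

Suppose $Z_i$ has a closed component. Then $y$ is constant on it, so it is a closed component of some $F(e,c)$. It is therefore a smooth embedded circle in the open disk $c$, with conormal $dx$. The conormal of such a circle has winding number $\pm1$ relative to any framing of the disk. Observation~\ref{natural}(2) says that this winding number is $0$, a contradiction.

So $Z_i$ is a single arc if $f(w-1)<i\leq f(w)$, and is empty otherwise. The bottom crosses $N_i$ in the direction of increasing $x$, so the arc is oriented from the bottom to the top. Hence $\theta_i(j-1)\leq\theta_i(j)$, and $\theta=(f,(\theta_i))$ is a morphism of $\bT_2$.

It remains to identify each $F(\sigma,c)$. For $\sigma$ in the $i$-th column, it is a level set of the monotone function $y$ on $Z_i$. So it is a point or an interval if $\sigma$ lies between the heights $\theta_i(j-1)$ and $\theta_i(j)$, inclusive, and is empty otherwise. The tiles over vertices are the pieces into which the strips $N_i$ cut the disk $\Lambda_c$. These pieces are disks. Reading along the bottom shows that there is exactly one over each vertex $v$ with $f(w-1)\leq v\leq f(w)$, and no other. In all cases, $F(\sigma,c)$ is contractible if $\sigma\leq_\theta c$ and empty otherwise.
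\end{proof}

\begin{lemma}\label{unique}
For each $\theta\colon T'\to T$, the space of vari-framings of the bundle $\real\theta$ that extend those of $X$ and $Y$ is contractible.
\end{lemma}

\begin{proof}
The space is nonempty by Proposition~\ref{frame}. The exit-path category of the total space is a poset. The mapping spaces of $\Vect$ among $\RR^0$, $\RR^1$ and $\RR^2$ are empty or equivalent to a point, $\sO(1)$, $S^1$ or $\sO(2)$, so they are all $1$-types. The extensions therefore form a set. An extension is determined by the homotopy classes of paths $h_{\sigma c}$ that witness naturality along the arrows $\sigma\leq_\theta c$, and these must be compatible with composition of arrows.

The class $h_{\sigma c}$ is unique unless $c$ is a $2$-cell and $\sigma$ is not a vertex. So fix a $2$-cell $c$ with lower edge $c^-$, and fix a column of $X$. The strata $\sigma\leq_\theta c$ of that column, if there are any, form a connected zigzag of edges and $2$-cells. Its lowest edge $e_0$ satisfies $e_0\leq c^-\leq c$, and this composition determines $h_{e_0c}$. For an edge $e$ and a $2$-cell $a$ of the zigzag with $e\leq a$, the composition $e\leq a\leq c$ relates $h_{ec}$ to the image of $h_{ac}$ under the restriction map $\sO(2)\to S^1$. This map is an equivalence on each component, so each of the two classes determines the other. Moving along the zigzag determines them all.
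\end{proof}

\begin{proof}[Proof of Theorem~\ref{ff}]
By Lemma~\ref{exitcell} and Proposition~\ref{rigid}, the morphisms $\real\theta$ lie in distinct contractible components of $\cBun(X,Y)$. By Lemma~\ref{standard} and the same proposition, $\Mfd_2(X,Y)$ maps into the union of these components. By Lemma~\ref{unique}, its fiber over each of them is contractible. Hence $\bT_2(T',T)\to\Mfd_2(X,Y)$ is an equivalence.
\end{proof}

\section{Factorization homology}

Let $\mathcal D\subset\Mfd_n$ be a full $\infty$-subcategory containing the objects $\real T$. Write $\bT_n^{\op}\xrightarrow{i}\mathcal D\xrightarrow{j}\Mfd_n$ for the resulting factorization of cellular realization. These $\infty$-categories are essentially small, so Kan extensions of space-valued functors along $i$ and $j$ exist.

\begin{definition}[After {\cite[\S4.3]{AFR}}]
\emph{Factorization homology} is the composite
\[
\int\colon\Cat_{(\infty,n)}\hookrightarrow\Fun(\bT_n^{\op},\Spaces)\xrightarrow{~i_*~}\Fun(\mathcal D,\Spaces)\xrightarrow{~j_!~}\Fun(\Mfd_n,\Spaces)~,
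\]
where $i_*$ is right Kan extension and $j_!$ is left Kan extension.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{main}]
The functor $\real-$ exists for every $n$ by Construction~\ref{unframed} and Proposition~\ref{frame}, and so $\int$ is defined for every $n$. For $n<3$, the functor $i$ is fully faithful by Theorem~\ref{ff}, and $j$ is fully faithful by definition. Left and right Kan extension along a fully faithful functor are fully faithful \cite[\S4.3.2]{HTT}. So $\int$ is a composite of three fully faithful functors.
\end{proof}

\begin{remark}
For $n<3$ it follows that $\int_{\real T}\mathcal C\simeq\mathcal C(T)$. In particular, the integral over the disk $\real{c_k}$ is the space of $k$-morphisms of $\mathcal C$. The bound in Theorem~\ref{ff} is sharp: by the erratum to \cite{AFR}, the vari-framed $3$-disk has a noncontractible space of automorphisms.
\end{remark}

\section{Appendix: composing bundles}

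The following lemma expresses the composition of constructible bundles in terms of classifying functors. The construction is that of \cite[\S3.1]{AFR}, and we include a proof.

\begin{lemma}\label{compose}
Given functors $F\colon\mathcal J\to\cBun$ and $G\colon\mathcal J\times_{\cBun}\Exit\to\cBun$, there is a functor $F\ltimes G\colon\mathcal J\to\cBun$ with the following property. If, over a simplex $[k]\to\mathcal J$, the functor $F$ classifies $B\to\Delta^k$ and $G$ classifies $E\to B$, then $F\ltimes G$ classifies the composite $E\to\Delta^k$.
\end{lemma}

\begin{proof}
For a stratified space $K$, let $\mathcal P(K)$ be the space of pairs $(F,G)$ as in the statement with $\mathcal J=\exit(K)$. It maps to $\Map(\exit(K),\cBun)$. Colimits of spaces are stable under base change, so two applications of Theorem~\ref{classify} give
\[
\mathcal P(K)~\simeq~\colim_{[m]\in\bD^{\op}}\ \colim_{B\in\bun(K\times\Delta^m_e)}\ \colim_{[r]\in\bD^{\op}}\ \bun(B\times\Delta^r_e)~,
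\]
naturally in $K$. Composition of bundles maps $\bun(B\times\Delta^r_e)$ to $\bun(K\times\Delta^m_e\times\Delta^r_e)$, and hence to
\[
\Map\bigl(\exit(K\times\Delta^m_e\times\Delta^r_e),\cBun\bigr)~\simeq~\Map\bigl(\exit(K),\cBun\bigr)~,
\]
naturally in all variables. Taking $K=\Delta^\bullet$ gives a map of simplicial spaces $\mathcal P(\Delta^\bullet)\to\Map([\bullet],\cBun)$. The given pair $(F,G)$ determines a map $\Map([\bullet],\mathcal J)\to\mathcal P(\Delta^\bullet)$. The composite is a map of complete Segal spaces, and it presents $F\ltimes G$.
\end{proof}

\end{document}
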